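\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem*{defin}{Definition}

\begin{document}
\pagestyle{plain}
\title{Ball Averages and Radial Solutions of Non-Archimedean Pseudo-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Kochubei's theorems on the Cauchy problem $D^\alpha u+au=f$, $u(0)=0$, for radial functions on a non-Archimedean local field. On every ball centered at the origin, the fractional integral $I^\alpha v$ is, up to an additive constant, a multiple of a weighted mean of $v$. This makes $D^\alpha I^\alpha v$ a telescoping series, and it lets one Neumann series solve the associated integral equation both locally and globally. All orders $\alpha>0$ are treated together, and no tables of integrals, distributions or compact operators are needed.
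\end{abstract}

\section{Introduction}

In the analysis of complex-valued functions on a non-Archimedean local field $K$, the place of the derivative is taken by Vladimirov's nonlocal operator $D^\alpha$, $\alpha>0$; see the monographs \cite{VVZ}, \cite{K}.

Kochubei \cite{K14} discovered that, for functions depending only on the absolute value $|x|_K$, the equation
\begin{equation}\label{intro}
D^\alpha u+a(|x|_K)u=f(|x|_K),\quad x\in K,
\end{equation}
can be handled like an ordinary differential equation. He constructed a right inverse $I^\alpha$ of $D^\alpha$ and substituted $u=I^\alpha v$. His main result has two parts: the resulting integral equation has a unique continuous solution near the origin (\cite{K14}, Theorem 1), and for decaying $a$ and $f$ its continuation gives a strong solution of \eqref{intro} on $K$ (\cite{K14}, Theorem 2). The proof combines a compactness criterion, the Fredholm alternative, estimates of a family of moments of the kernel, and a separate argument at infinity. It also needs the identity $D^\alpha I^\alpha v=v$, whose verification is described there as tedious and is not written out. The case $\alpha=1$ requires its own calculations.

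Later, in a study of nonlinear equations, Kochubei \cite{K19} replaced compactness by successive approximations on a small ball, followed by continuation from one sphere to the next; see \cite{AKSe} for degenerate equations. The argument of \cite{K19} is the simplest earlier one that we know. It takes from \cite{K14} the formulas for both operators, the moment estimates, and the inversion identity.

In this paper we derive both theorems, together with the inversion identity, from the formula
$$
(I^\alpha v)(x)=q^{\alpha(m-1)}\bigl[(T_{m-1}v)(x)-(T_{m-1}v)(0)\bigr],\quad |x|_K\le q^m,
$$
where $q$ is the order of the residue field and $T_m$ is a convex combination of averages over balls. It turns $D^\alpha I^\alpha v$ into the series $\sum(T_{m-1}v-T_mv)$. After that, the only estimate required for the integral equation is that a mean does not exceed a supremum, and it gives existence, uniqueness and boundedness at once. We use only the integral definitions of the two operators, and our hypotheses are slightly weaker than those of \cite{K14}.

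The ingredients have a history. The operator $I^\alpha$, the substitution $u=I^\alpha v$ and the separation of the diagonal term of the integral equation are from \cite{K14}. The expansion of $D^\alpha$ in ball averages (Lemma 1) is its known form as an isotropic, or hierarchical, Laplacian; see Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW}, who also study convex combinations of such averages and the Green function. Fractional integrals built from conditional expectations occur in martingale theory \cite{CO}. Closest to our Lemma 3 is \cite{K21}, where, following Samko's work on the real case, a truncation of $D^\alpha D^{-\alpha}$, $0<\alpha\le1$, is identified with an averaging operator by computing its kernel case by case. Finally, the Neumann series is the classical tool for Volterra equations. What we add is the above form of $I^\alpha$ and its use in place of all these computations.

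\section{Preliminaries}

{\bf 2.1. Local fields.} Throughout, $K$ is a non-Archimedean local field whose residue field has $q$ elements. Its normalized absolute value $|\cdot|_K$ is ultrametric and has the nonzero values $q^n$, $n\in\mathbb Z$. The balls $B_m=\{x:\ |x|_K\le q^m\}$ are compact open additive subgroups, and the Haar measure is chosen so that $B_m$ has measure $q^m$. We write $\one_m$ for the indicator function of $B_m$, and put $B_\infty=K$.

A function $v:K\to\mathbb C$ is radial if it depends only on $|x|_K$; its value for $|x|_K=q^n$ is denoted by $v(q^n)$. Such a function is constant on $x+B_m$ whenever $|x|_K>q^m$. In particular, it is continuous exactly when $v(q^n)\to v(0)$ as $n\to-\infty$.

\bigskip
{\bf 2.2. Averaging operators.} Fix $\alpha>0$ and put $r=q^{-\alpha}$. For $m\in\mathbb Z$ let
$$
(E_mv)(x)=q^{-m}\int\limits_{x+B_m}v(y)\,dy,\qquad T_mv=(1-r)\sum_{j=0}^\infty r^jE_{m-j}v.
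$$
We apply $T_m$ only to continuous functions, so that the series converges uniformly on every ball. Its weights are positive and add up to 1. Thus $(T_mv)(x)$ is a mean of the values of $v$ on $x+B_m$, and therefore
\begin{equation}\label{mean}
|(T_mv)(0)|\le\sup_{B_m}|v|;\qquad (T_mv)(x)=v(x)\quad\text{if $v$ is radial and $|x|_K>q^m$}.
\end{equation}
We also have
\begin{equation}\label{alg}
T_m=rT_{m-1}+(1-r)E_m,\qquad E_mT_{m-1}=E_m.
\end{equation}
The first identity separates the term $j=0$. The second holds because $E_mE_k=E_m$ for $k\le m$, a coset of $B_m$ being a disjoint union of cosets of $B_k$.

\section{Fractional Differentiation and Integration via Averages}

{\bf 3.1. The operators.} The fractional derivative is the hypersingular integral
\begin{equation}\label{defD}
(D^\alpha u)(x)=\frac{1-q^\alpha}{1-q^{-\alpha-1}}\int\limits_K|y|_K^{-\alpha-1}[u(x-y)-u(x)]\,dy.
\end{equation}
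The fractional integral of \cite{K14} is
\begin{equation}\label{defI}
(I^\alpha v)(x)=\int\limits_{|y|_K\le|x|_K}\bigl[R(|x-y|_K)-R(|y|_K)\bigr]v(y)\,dy,
\end{equation}
where
$$
R(t)=\frac{1-q^{-\alpha}}{1-q^{\alpha-1}}\,t^{\alpha-1}\quad(\alpha\ne1),\qquad R(t)=\frac{1-q}{q\log q}\log t\quad(\alpha=1).
$$
Note that $(I^\alpha v)(0)=0$, and that the bracket in \eqref{defI} is zero for $|y|_K>|x|_K$. We will use just one property of $R$, which reads the same in both cases:
\begin{equation}\label{step}
R(q^k)-R(q^{k+1})=(1-r)q^{(\alpha-1)k},\quad k\in\mathbb Z.
\end{equation}

\bigskip
{\bf 3.2. Representations by averages.} We expand each of the two kernels in indicator functions of balls.

\begin{lem}
Let $u$ be a radial function with
\begin{equation}\label{growth}
\sum_{k\le0}q^k|u(q^k)|<\infty,\qquad\sum_{l\ge0}q^{-\alpha l}|u(q^l)|<\infty.
\end{equation}
For $|x|_K=q^n$ the integral \eqref{defD} converges absolutely, and
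\begin{equation}\label{D}
(D^\alpha u)(x)=(q^\alpha-1)\sum_{m\ge n}q^{-\alpha m}(u-E_mu)(x).
\end{equation}
\end{lem}

{\it Proof}. The integrand vanishes for $|y|_K<q^n$. It is integrable on $|y|_K=q^n$ by the first condition in \eqref{growth}, and on $|y|_K>q^n$, where $u(x-y)=u(y)$, by the second. Now substitute the geometric series
$$
|y|_K^{-\alpha-1}=(1-q^{-\alpha-1})\sum_{m\ge n}q^{-(\alpha+1)m}\one_m(y),\quad|y|_K\ge q^n,
$$
and integrate term by term, using dominated convergence. $\qquad\blacksquare$

\begin{defin}[\cite{K14}]
For a radial function $u$, the derivative $D^\alpha u$ exists in the strong sense if \eqref{growth} holds and $(D^\alpha u)(x)$ has a limit as $x\to0$. This limit is taken as $(D^\alpha u)(0)$.
\end{defin}

\begin{lem}
If $v$ is continuous on $B_m$, $m\in\mathbb Z$, then
\begin{equation}\label{I}
(I^\alpha v)(x)=q^{\alpha(m-1)}\bigl[(T_{m-1}v)(x)-(T_{m-1}v)(0)\bigr],\quad x\in B_m.
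\end{equation}
\end{lem}

{\it Proof}. For $y\ne0,x$, adding up the steps \eqref{step} between $|x-y|_K$ and $|y|_K$ gives
\begin{equation}\label{layer}
R(|x-y|_K)-R(|y|_K)=(1-r)\sum_kq^{(\alpha-1)k}\bigl[\one_k(x-y)-\one_k(y)\bigr].
\end{equation}
The terms with $k\ge m$ vanish, since then $x\in B_k$. Multiply by $v(y)$ and integrate over $B_m$. This can be done termwise, because $v$ is bounded and $\sum_{k<m}q^{\alpha k}<\infty$. We get
$$
(I^\alpha v)(x)=(1-r)\sum_{k<m}q^{\alpha k}\bigl[(E_kv)(x)-(E_kv)(0)\bigr],
$$
which becomes \eqref{I} on setting $k=m-1-j$. $\qquad\blacksquare$

\medskip
For a continuous radial function $v$, \eqref{I} and \eqref{mean} show that $I^\alpha v$ is radial and continuous, with
\begin{equation}\label{Irad}
(I^\alpha v)(q^n)=q^{\alpha(n-1)}\bigl[v(q^n)-(T_{n-1}v)(0)\bigr].
\end{equation}

\begin{lem}
Let $v$ be a continuous radial function on $K$ with $\sum_{l\ge0}|v(q^l)|<\infty$. Then $D^\alpha I^\alpha v$ exists in the strong sense and equals $v$.
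\end{lem}

{\it Proof}. If $x\in B_n$ and $m>n$, then splitting $B_m$ into $B_{m-1}$ and a sphere, and using \eqref{alg}, we have
\begin{align*}
(E_mv)(x)&=q^{-1}(E_{m-1}v)(x)+(1-q^{-1})v(q^m),\\
(T_mv)(x)&=r(T_{m-1}v)(x)+(1-r)(E_mv)(x).
\end{align*}
A recursion $s_m=\theta s_{m-1}+g_m$ with $0<\theta<1$ implies $(1-\theta)\sum_{m>n}|s_m|\le|s_n|+\sum_{m>n}|g_m|$. Applying this twice, we find that
\begin{equation}\label{sum}
\sum_{m\ge0}|(T_mv)(x)|<\infty\quad\text{for every $x\in K$}.
\end{equation}
By \eqref{Irad} and \eqref{sum} with $x=0$, the continuous function $u=I^\alpha v$ satisfies \eqref{growth}.

Let $|x|_K=q^n$ and $m\ge n$. On the ball $x+B_m=B_m$, the function $u$ differs from $q^{\alpha(m-1)}T_{m-1}v$ by a constant (Lemma 2). Hence, by \eqref{alg}, the $m$-th term of \eqref{D} is
$$
(q^\alpha-1)q^{-\alpha m}(u-E_mu)(x)=(1-r)(T_{m-1}v-E_mv)(x)=(T_{m-1}v-T_mv)(x).
$$
The series telescopes, and \eqref{mean}, \eqref{sum} give
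$$
(D^\alpha u)(x)=(T_{n-1}v)(x)-\lim_{m\to\infty}(T_mv)(x)=v(x).
$$
As $x\to0$, this tends to $v(0)$. $\qquad\blacksquare$

\section{Fractional Differential Equations}

{\bf 4.1. The integral equation.} Given continuous radial functions $a$ and $f$, we seek a radial solution of
\begin{equation}\label{CP}
D^\alpha u+au=f\quad\text{on $K$},\qquad u(0)=0.
\end{equation}
The substitution $u=I^\alpha v$ leads to the equation
\begin{equation}\label{IE}
v+aI^\alpha v=f.
\end{equation}
Put $b_n=q^{\alpha(n-1)}a(q^n)$, so that $b_n\to0$ as $n\to-\infty$. By \eqref{Irad}, a continuous radial function $v$ satisfies \eqref{IE} on $B_N$ if and only if $v(0)=f(0)$ and
\begin{equation}\label{seq}
v(q^n)+b_n\bigl[v(q^n)-(T_{n-1}v)(0)\bigr]=f(q^n),\quad n\le N.
\end{equation}
We assume that
\begin{equation}\label{NR}
b_n\ne-1\quad\text{for all integers $n\le N$}.
\end{equation}
This is automatic on a sufficiently small ball, which is the setting of Theorem 1 in \cite{K14}. It holds with $N=\infty$ under the assumption made in \cite{K14} for the global problem, namely that $a$ takes none of the values $-q^{\alpha m}$, $m\in\mathbb Z$.

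Dividing by $1+b_n$ and setting $\rho_n=(1+b_n)^{-1}b_n$, we arrive at
\begin{equation}\label{V}
v-\mathcal Kv=F,\qquad(\mathcal Kv)(q^n)=\rho_n(T_{n-1}v)(0),\quad F(q^n)=(1+b_n)^{-1}f(q^n),
\end{equation}
with $(\mathcal Kv)(0)=0$, $F(0)=f(0)$. This is exactly the equation (4.4) of \cite{K14}: integrating \eqref{layer} against $v$ over $|y|_K<|x|_K=q^n$ gives
$$
-(\mathcal Kv)(x)=(1+b_n)^{-1}a(q^n)\int\limits_{|y|_K<|x|_K}\bigl[R(|x|_K)-R(|y|_K)\bigr]v(y)\,dy.
$$
Since $\mathcal Kv$ and $F$ are always radial, so is every solution of \eqref{V}.

\begin{teo}
Let $\alpha>0$, and assume \eqref{NR}. Then \eqref{V} has exactly one continuous solution $v$ on $B_N$, whether $N$ is finite or infinite. If $N=\infty$, $f$ is bounded and $b_n\to0$ as $n\to\infty$, then $v$ is bounded.
\end{teo}

{\it Proof}. Suppose first that $N$ is finite, or that the assumptions of the last sentence hold. Then $b_n\to0$ and $\rho_n\to0$ as $|n|\to\infty$, $n\le N$. Thus $F$ belongs to the Banach space $X$ of bounded continuous radial functions on $B_N$, with the supremum norm. By \eqref{mean},
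$$
|(\mathcal Kv)(q^n)|\le|\rho_n|\sup_{k<n}|v(q^k)|,\quad v\in X.
$$
Hence $\mathcal K$ acts on $X$, and by iteration
$$
\|\mathcal K^j\|\le\sup_{n_j<\dots<n_1\le N}|\rho_{n_1}|\cdots|\rho_{n_j}|\le2^{-j}\prod_{n\le N}\max(1,2|\rho_n|),
$$
where the second inequality holds because the indices are distinct. All but finitely many factors of the last product equal 1. So the series $\sum_{j\ge0}\mathcal K^j$ converges to the inverse of $1-\mathcal K$, and $v=\sum_{j\ge0}\mathcal K^jF$ is the only solution in $X$.

For finite $N$, every continuous solution lies in $X$. For $N=\infty$ and arbitrary continuous data, the unique solutions on the finite balls agree with each other, and so define the unique continuous solution on $K$. $\qquad\blacksquare$

\bigskip
{\bf 4.2. Strong solutions.} A solution of \eqref{CP} is called strong if $D^\alpha u$ exists in the strong sense and the equation holds at every point. Assume \eqref{NR} with $N=\infty$, and let $v$ be the solution given by Theorem 1.

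\begin{teo}
Suppose that
\begin{equation}\label{decay}
\sum_{n\ge0}\bigl(q^{\alpha n}|a(q^n)|+|f(q^n)|\bigr)<\infty.
\end{equation}
This is so, in particular, if $|a(x)|\le C|x|_K^{-\alpha-\varepsilon}$ and $|f(x)|\le C|x|_K^{-\varepsilon}$ for $|x|_K>1$, with some $C,\varepsilon>0$, as assumed in \cite{K14}. Then $u=I^\alpha v$ is a strong solution of \eqref{CP}. It is the only one of the form $I^\alpha w$ with $w$ continuous, radial, and such that $\sum_{l\ge0}|w(q^l)|<\infty$.
\end{teo}

{\it Proof}. By \eqref{decay} and Theorem 1, $v$ is bounded. By \eqref{seq} and \eqref{mean},
$$
|v(q^n)|\le|f(q^n)|+2|b_n|\sup_K|v|,
$$
and the right-hand side is summable over $n\ge0$. Lemma 3 now gives $D^\alpha u=v=f-au$ in the strong sense, while $u(0)=0$. If $I^\alpha w$ is a solution of the stated form, then $w$ satisfies \eqref{IE} by Lemma 3, and $w=v$ by Theorem 1. $\qquad\blacksquare$

\bigskip
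{\bf 4.3. Generalizations and remarks.} The two extensions indicated in \cite{K14} are covered by the same proof. For the initial condition $u(0)=u_0$, take $u=u_0+I^\alpha v$. This replaces $f$ by $f-au_0$ and preserves \eqref{decay}. For a matrix coefficient $a$ and vector-valued $f,u$, read norms for absolute values, and read \eqref{NR} as the invertibility of the matrices $1+b_n$.

Condition \eqref{NR} is necessary for \eqref{IE} to have a continuous radial solution for every $f$. Indeed, let $n$ be the least integer with $b_n=-1$, and let $f=\one_n-\one_{n-1}$. Theorem 1 forces $v=0$ on $B_{n-1}$, and then \eqref{seq} reads $0=1$.

For $\alpha>1$, the uniqueness in Theorem 2 does require a restriction on the class of solutions. The function $z(x)=|x|_K^{\alpha-1}$, a multiple of the Riesz kernel, is then continuous, vanishes at the origin and satisfies \eqref{growth}. On $B_m$ we have $E_mz=\frac{1-q^{-1}}{1-r}q^{(\alpha-1)m}$, so that \eqref{D} gives $(D^\alpha z)(x)=0$ for all $x\ne0$. Thus $z$ is a nonzero strong solution of \eqref{CP} with $a=f=0$.

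\end{document}
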